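\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\arccosh}{\mathop{\rm arccosh}}
\begin{document}

\title{On the friction tensors compatible with quantum thermal equilibrium, with application to heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All friction tensors $\Gamma$ for which $N$ coupled harmonic oscillators admit a Lindblad equation with a stationary Gibbs state are determined, without assuming linear Lindblad operators. For a symmetric tensor the necessary and sufficient condition is $\Gamma F+F\Gamma\ge0$, where $F=\hbar\Omega/\sinh(\beta\hbar\Omega)$ and $\Omega$ is the frequency matrix. We obtain the accompanying diffusion coefficients, and the least possible diffusion in coordinates, in closed form. A positive definite tensor that does not commute with $\Omega$ is shown to have a sharp threshold temperature, below which no added diffusion restores complete positivity. The necessary conditions are extended to anharmonic potentials. We evaluate the threshold for the charge and mass asymmetry coordinates of a dinuclear system.
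\end{abstract}

\maketitle

\section{Introduction}

Transport models of fission and of deep-inelastic collisions describe a few collective coordinates by means of a potential, an inertia tensor and a friction tensor~\cite{hofmann,frobrich}. In the classical theory these three ingredients are independent. For any symmetric positive friction tensor and any temperature, Einstein's relation supplies a random force that keeps the canonical distribution stationary.

A quantum Markovian evolution has in addition to be completely positive. The Heisenberg operators then obey an equation of Lindblad's form~\cite{lind1,gks},
\begin{equation}
\frac{d\hat A}{dt}=\mathcal L(\hat A)=\frac{i}{\hbar}[\hat H,\hat A]+\frac{1}{2\hbar}\sum_\ell\Bigl(\hat V_\ell^\dag[\hat A,\hat V_\ell]+[\hat V_\ell^\dag,\hat A]\hat V_\ell\Bigr).\label{lind}
\end{equation}
For one oscillator the consequences are well understood. Complete positivity, thermal equilibrium and translationally invariant damping cannot hold together~\cite{lind2,kohen}. The first two can always be reconciled, however, by adding some friction and diffusion in the coordinate~\cite{lind2,sandu,gao}. At high temperature the smallest addition is $D_{qq}=\hbar^2\Gamma/(16mk_BT)$, where $\Gamma$ is the damping rate of the momentum~\cite{vacchini}.

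Two coupled oscillators were treated by Sandulescu, Scutaru and Scheid~\cite{two}. Hamdouni~\cite{ham} derived the diffusion matrix of $N$ coupled oscillators with linear operators $\hat V_\ell$, taking as asymptotic state the Gibbs state of independent oscillators. He also deduced necessary constraints on the friction coefficients from the Cauchy--Schwarz inequality. Toscano and Nicacio~\cite{toscano} related the diffusion and dissipation matrices of a Gaussian semigroup to the Gibbs state of a general quadratic Hamiltonian, and determined the semigroups that obey detailed balance. Nicacio and Koide~\cite{koide} gave a criterion of complete positivity for the quadratic equations obtained by quantizing a generalized Brownian motion (see also~\cite{giordano}). For systems of a few qubits, the existence of a Lindblad equation with prescribed properties has been decided numerically by semidefinite programming~\cite{sarma}.

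The above criteria for oscillators involve all the coefficients of the master equation. A transport model prescribes only the friction acting on the momenta, and leaves the terms acting on the coordinates free. One would therefore like to know whether \emph{some} choice of these terms yields a Lindblad equation with the correct equilibrium, and how small they can be made. To our knowledge neither question has been answered for a general friction tensor with $N\ge2$.

Both are answered here in closed form. In contrast with one dimension, the required equation need not exist. We make use of the fact that contractivity is preserved by operator means~\cite{kubo,petz}, which Wirth~\cite{wirth} recently applied to compare the decay rates of a quantum Markov semigroup in different norms. That principle produces infinitely many necessary conditions, one for each mean. We find that two of them are already sufficient, and that one suffices when the friction tensor is symmetric.

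Section~\ref{sec2} contains the existence criterion, the diffusion coefficients, the threshold temperature, and the extension beyond linear Lindblad operators and harmonic potentials. The approach to equilibrium is established in Section~\ref{sec3}. Section~\ref{sec4} deals with a dinuclear system, and a summary follows. Two integral identities are proved in the appendix.

\section{Transport coefficients compatible with a prescribed friction tensor\label{sec2}}

In this section we fix the friction acting on the momenta and solve for the remaining coefficients. A bar denotes complex conjugation, and $Y\ge0$ ($Y>0$) means that the Hermitian matrix $Y$ is positive semidefinite (definite). The temperature $k_BT=1/\beta$ is positive throughout.

\subsection{Derivation of the diffusion matrix\label{sec2a}}

Consider collective coordinates $x$ and momenta $\pi$, with positive definite inertia and stiffness tensors $\mathcal B$ and $\mathcal K$. Choose $U$ such that $U^\top\mathcal BU=1$ and $U^\top\mathcal KU=\Omega^2$, where $\Omega=\diag(\omega_1,\ldots,\omega_N)$. The canonical transformation $x=Uq$, $\pi=\mathcal BUp$ gives
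\begin{equation}
\hat H_{\rm eq}=\frac12\hat p^\top\hat p+\frac12\hat q^\top\Omega^2\hat q,\qquad \hat\rho_{\rm eq}=e^{-\beta\hat H_{\rm eq}}/\mathcal Z.\label{heq}
\end{equation}
A friction force $-\gamma\mathcal B^{-1}\pi$ becomes $-\Gamma p$ with $\Gamma=U^\top\gamma U$, so that Onsager's symmetry of $\gamma$ is the symmetry of $\Gamma$. We do not assume this symmetry yet. Nor do we require the Hamiltonian in~(\ref{lind}) to equal $\hat H_{\rm eq}$. Hence the product state of~\cite{ham} is covered as well as the Gibbs state of the coupled system.

Put $\hat z=(\hat q^\top,\hat p^\top)^\top$, so that $[\hat z_a,\hat z_b]=i\hbar J_{ab}$ with $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. We introduce the diagonal matrices
\begin{equation}
R=\Omega^{-1}\coth\frac{\beta\hbar\Omega}{2},\qquad E=\frac{\hbar\Omega}{2}\coth\frac{\beta\hbar\Omega}{2},\qquad F=E-\frac{\hbar}{2}R^{-1}=\frac{\hbar\Omega}{\sinh\beta\hbar\Omega}.\label{ref}
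\end{equation}
With $\langle\cdot\rangle$ the average in $\hat\rho_{\rm eq}$, the second moments are
\begin{equation}
G=\langle\hat z\hat z^\top\rangle=\sigma+\frac{i\hbar}{2}J,\qquad \sigma=\begin{pmatrix}\hbar R/2&0\\0&E\end{pmatrix}.
\end{equation}

Let us first take $\hat H=\frac12\hat z^\top h\hat z$, with $h$ real and symmetric, and $\hat V_\ell=c_\ell^\top J\hat z$, with complex vectors $c_\ell$. This restriction will be removed in Section~\ref{sec2d}. We recall the standard description of such equations~\cite{sandu,toscano,hhw}. Since $[\hat z,\hat V_\ell]=i\hbar c_\ell$, equation~(\ref{lind}) gives $\mathcal L(\hat z)=M\hat z$, where
\begin{equation}
M=Jh+\frac{2}{\hbar}({\rm Im}\,C)J,\qquad C=\frac{\hbar}{2}\sum_\ell\bar c_\ell c_\ell^\top.\label{mc}
\end{equation}
The diffusion matrix is $D={\rm Re}\,C$. The product rule
\begin{equation}
\mathcal L(\hat A^\dag\hat B)=\mathcal L(\hat A^\dag)\hat B+\hat A^\dag\mathcal L(\hat B)+\frac1\hbar\sum_\ell[\hat A,\hat V_\ell]^\dag[\hat B,\hat V_\ell]\label{prod}
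\end{equation}
shows that the stationarity of $\hat\rho_{\rm eq}$ requires
\begin{equation}
C=C(M)\equiv-\frac12\bigl(MG+GM^\top\bigr)\ge0.\label{cp}
\end{equation}
Conversely, let $M$ be real with $C(M)\ge0$. Factorize $C(M)$ as in~(\ref{mc}) and set $h=\frac12(J^\top M+M^\top J)$. The resulting Lindblad equation has drift $M$, and it leaves $\hat\rho_{\rm eq}$ invariant by equation~(\ref{char}) below. The diffusion coefficients of~\cite{ham} correspond to the real part of~(\ref{cp}). The constraints given there express the non-negativity of the $2\times2$ principal minors of $C$.

We call $\Gamma$ \emph{admissible} at temperature $T$ if there is a Lindblad equation with stationary state $\hat\rho_{\rm eq}$ whose drift has the momentum block $M_{pp}=-\Gamma$. The other three blocks are arbitrary.

Two of these blocks can be eliminated at once. The matrix $\Theta=\diag(1,-1)$, which reverses the momenta, satisfies $\Theta\bar G\Theta=G$. Therefore $C(\Theta M\Theta)=\Theta\overline{C(M)}\Theta$. It follows that the block-diagonal part $\frac12(M+\Theta M\Theta)$ of a solution of~(\ref{cp}) is again a solution, with the same $D_{qq}$ and $D_{pp}$. Moreover, $C$ vanishes on the drift generated by $\hat H_{\rm eq}$. Without changing $\Gamma$, $D_{qq}$ or $D_{pp}$, we may thus take
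\begin{equation}
M=\begin{pmatrix}-\Lambda&1\\-\Omega^2&-\Gamma\end{pmatrix},\qquad
C=\begin{pmatrix}\frac\hbar4(\Lambda R+R\Lambda^\top)&\frac{i\hbar}{4}(\Lambda+\Gamma^\top)\\[1mm]-\frac{i\hbar}{4}(\Lambda^\top+\Gamma)&\frac12(\Gamma E+E\Gamma^\top)\end{pmatrix}.\label{drift}
\end{equation}
In the notation of~\cite{ham}, with unit masses, $\Lambda=\lambda-\mu$ and $\Gamma=(\lambda+\mu)^\top$.

The unknown $\Lambda$ occurs both on and off the diagonal of $C$, so that making it large does not make $C$ positive. To disentangle the blocks, define
\begin{equation}
P=\frac12(\Gamma E+E\Gamma^\top),\qquad Q=\frac12(\Gamma F+F\Gamma^\top),\label{pq}
\end{equation}
and trade $\Lambda$ for the real matrix $X$ given by $\frac\hbar4(\Lambda+\Gamma^\top)=R(P-X)$. Equation~(\ref{ref}) implies $\frac\hbar4(\Gamma^\top R+R\Gamma)=R(P-Q)R$. The upper left block of $C$ is then $R(P+Q-X-X^\top)R$, and direct multiplication shows that
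\begin{equation}
C=S\begin{pmatrix}Q&X\\X^\top&P\end{pmatrix}S^\dag,\qquad S=\begin{pmatrix}-iR&iR\\0&1\end{pmatrix}.\label{fact}
\end{equation}
The matrix $S$ is invertible, and the unknown now appears only off the diagonal. The middle factor is positive semidefinite if and only if $P\ge0$, $Q\ge0$ and $X=Q^{1/2}KP^{1/2}$ for some $K$ of operator norm $\|K\|\le1$~\cite{bhatia}. Taking the real part, we may suppose $K$ real.

We have arrived at the following result. \emph{A real tensor $\Gamma$ is admissible if and only if}
\begin{equation}
\Gamma E+E\Gamma^\top\ge0\qquad\text{\emph{and}}\qquad\Gamma F+F\Gamma^\top\ge0.\label{main}
\end{equation}
\emph{The transport coefficients that can accompany it are exactly}
\begin{eqnarray}
D_{pp}&=&P,\label{dpp}\\
D_{qq}&=&R\bigl(P+Q-Q^{1/2}KP^{1/2}-P^{1/2}K^\top Q^{1/2}\bigr)R,\label{dqq}\\
\Lambda&=&\frac4\hbar R\bigl(P-Q^{1/2}KP^{1/2}\bigr)-\Gamma^\top,\label{lam}
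\end{eqnarray}
\emph{where $K$ is any real matrix with $\|K\|\le1$.} For the drift~(\ref{drift}) one has $D_{qp}=0$.

The diffusion in coordinates has no classical counterpart, and it is natural to minimize it. Let $W\ge0$ be a real weight matrix and put $\tilde W=RWR$. Then
\begin{equation}
\tr(WD_{qq})=\tr\bigl[\tilde W(P+Q)\bigr]-2\tr\bigl(KP^{1/2}\tilde WQ^{1/2}\bigr).
\end{equation}
Write the singular value decomposition $P^{1/2}\tilde WQ^{1/2}=O_1\Sigma O_2^\top$. The last trace is at most $\tr\Sigma$, with equality for the orthogonal matrix $K=O_2O_1^\top$. Consequently, \emph{the least coordinate diffusion compatible with an admissible $\Gamma$ is}
\begin{equation}
\min\tr(WD_{qq})=\tr\bigl[\tilde W(P+Q)\bigr]-2\tr\Bigl[\bigl(P^{1/2}\tilde WQ\tilde WP^{1/2}\bigr)^{1/2}\Bigr].\label{min}
\end{equation}
The right-hand side is the squared Bures--Wasserstein distance between $\tilde W^{1/2}P\tilde W^{1/2}$ and $\tilde W^{1/2}Q\tilde W^{1/2}$, and the maximization just performed is the usual one for that distance~\cite{olkin,bjl}. For orthogonal $K$ the middle factor of~(\ref{fact}) equals $LL^\top$ with $L^\top=(K^\top Q^{1/2},\,P^{1/2})$. The minimum is therefore reached with only $N$ Lindblad operators, the components of $\hat V$ in
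\begin{eqnarray}
\hat V&=&\sqrt{2/\hbar}\,\Bigl[P^{1/2}\hat q+i\bigl(P^{1/2}-K^\top Q^{1/2}\bigr)R\hat p\Bigr],\\
\hat H&=&\hat H_{\rm eq}+\frac14\sum_{kj}(\Gamma^\top-\Lambda)_{kj}(\hat p_k\hat q_j+\hat q_j\hat p_k).
\end{eqnarray}

For $N=1$ the conditions~(\ref{main}) reduce to $\Gamma\ge0$, and~(\ref{min}) gives
\begin{equation}
D_{qq}^{\min}=\frac{\hbar\Gamma}{2\omega}\coth\frac{\beta\hbar\omega}{2}\tanh^2\frac{\beta\hbar\omega}{4}.
\end{equation}
This is the boundary of the known one-dimensional constraint~\cite{lind2,sandu}. It behaves as $\hbar^2\beta\Gamma/16$ at high temperature, as it should.

\subsection{Constraints on a symmetric friction tensor\label{sec2b}}

The first inequality in~(\ref{main}) merely says that the momentum diffusion is non-negative. In general it cannot be omitted. Indeed, if $\Gamma=YF^{-1}$ with $Y$ antisymmetric and $[Y,\Omega]\ne0$, then $Q=0$, whereas $P$ is traceless and nonzero. We now show that it is redundant when $\Gamma=\Gamma^\top$. The argument was suggested by Ando's lemma on inverses of operator monotone functions~\cite{ando}, but does not rely on it.

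For $u=\beta\hbar\omega_k/2$ one has $E_k/F_k=\cosh^2u$ and $\beta^2E_kF_k=u^2/\sinh^2u$. The identity~(\ref{a1}) of the appendix may then be written as
\begin{equation}
\beta E=\int_0^\infty A_v\,d\nu(v),\qquad A_v=\beta^{-1}\bigl(E+F\sinh^2v\bigr)^{-1},\qquad d\nu=2v\tanh v\,dv.\label{self}
\end{equation}
For symmetric $\Gamma$,
\begin{equation}
\Gamma A_v+A_v\Gamma=A_v\bigl(A_v^{-1}\Gamma+\Gamma A_v^{-1}\bigr)A_v=2\beta A_v\bigl(P+Q\sinh^2v\bigr)A_v.
\end{equation}
Integration over $v$ yields $P=\mathcal T(P)+P_0$, where
\begin{equation}
\mathcal T(Y)=\int_0^\infty A_vYA_v\,d\nu,\qquad P_0=\int_0^\infty A_vQA_v\sinh^2v\,d\nu.
\end{equation}
The map $\mathcal T$ preserves positive semidefiniteness. It multiplies $Y_{kj}$ by $\tau_{kj}=\int(A_v)_{kk}(A_v)_{jj}\,d\nu>0$. Since $(A_v)_{kk}<1/(\beta E_k)$ for $v>0$, equation~(\ref{self}) gives $\tau_{kj}<\min(E_j/E_k,E_k/E_j)\le1$. Hence $P=\sum_{n\ge0}\mathcal T^n(P_0)$, and $Q\ge0$ implies $P\ge P_0\ge0$.

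If in addition $\Gamma>0$, then $P>0$. For suppose that $\xi^\top P\xi=0$. Then $QA_v\xi=0$ for all $v>0$. The functions $(A_v)_{kk}\propto(\cosh^2u+\sinh^2v)^{-1}$ belonging to distinct frequencies are linearly independent. Thus $Q\xi_\omega=0$ for the component $\xi_\omega$ of $\xi$ in each eigenspace of $\Omega$. But $\xi_\omega^\top Q\xi_\omega$ is a positive multiple of $\xi_\omega^\top\Gamma\xi_\omega$, and so $\xi=0$.

We conclude that \emph{a symmetric friction tensor is admissible if and only if}
\begin{equation}
\Gamma\,\frac{\Omega}{\sinh\beta\hbar\Omega}+\frac{\Omega}{\sinh\beta\hbar\Omega}\,\Gamma\ge0.\label{sym}
\end{equation}
Equivalently, the admissible symmetric tensors are $\Gamma_{kj}=2Q_{kj}/(F_k+F_j)$, with $Q$ an arbitrary real positive semidefinite matrix. For $\Gamma>0$, the $2\times2$ minors of $Q$ give
\begin{equation}
r_{kj}\equiv\frac{|\Gamma_{kj}|}{\sqrt{\Gamma_{kk}\Gamma_{jj}}}\le\frac{2\sqrt{F_kF_j}}{F_k+F_j},\qquad k\ne j,\label{pair}
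\end{equation}
and for $N=2$ this is also sufficient.

Condition~(\ref{sym}) is not a consequence of the constraints of~\cite{ham}. Take $N=2$ and $\Lambda=\Gamma=\lambda\bigl(\begin{smallmatrix}1&r\\r&1\end{smallmatrix}\bigr)$, with $\lambda>0$ and $0<r\le\omega_1/\omega_2<1$. At every temperature one has $1\le E_2/E_1\le r^{-2}$, $1\le R_1/R_2\le r^{-2}$ and $R_kE_j\ge\hbar\omega_j/2\omega_k$. These inequalities make all the $2\times2$ principal minors of $C$ in~(\ref{drift}) non-negative. Yet the right-hand side of~(\ref{pair}) tends to zero with $T$. At low temperature neither this equation, nor any other with the same $\Gamma$ and the same stationary state, is of Lindblad's form.

\subsection{Dependence of the constraints on the temperature\label{sec2c}}

Let $M$ be any real drift satisfying~(\ref{cp}) at inverse temperature $\beta$, and let $0<s<1$. We compare the moments $G_\beta$ and $G_{s\beta}$. Passing from $\hat z$ to creation and annihilation operators is a congruence that does not depend on $\beta$. It turns $G_\beta$ into $\diag(n_k,n_k+1)$ and $\bar G_\beta$ into $\diag(n_k+1,n_k)$, where $n_k=1/(x_k-1)$ and $x_k=e^{\beta\hbar\omega_k}$. With $\phi(x)=(x-1)/(x^s-1)$ we have
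\begin{equation}
n_k(s\beta)=n_k\,\phi(x_k),\qquad n_k(s\beta)+1=(n_k+1)\,\phi(1/x_k).
\end{equation}
Inserting the representation~(\ref{a2}) of $\phi$, and using $x_k=(n_k+1)/n_k$, we obtain
\begin{equation}
G_{s\beta}=G_\beta+\int_0^\infty\bigl(G_\beta^{-1}+y\,\bar G_\beta^{-1}\bigr)^{-1}g_s(y)\,dy,\qquad g_s(y)>0.\label{heat}
\end{equation}
For $Y>0$ the inequality $MY+YM^\top\le0$ is equivalent to $M^\top Y^{-1}+Y^{-1}M\le0$, which is linear in $Y^{-1}$. It holds for $Y=G_\beta$ by assumption, and for $Y=\bar G_\beta$ because $M$ is real. It therefore holds for the integrand of~(\ref{heat}), whence
\begin{equation}
C_{s\beta}(M)\ge C_\beta(M)\ge0.
\end{equation}
Thus \emph{a drift, and hence a friction tensor, that is admissible at one temperature is admissible at all higher temperatures.}

Now let $\Gamma$ be symmetric and positive definite, and let $T_*$ be the infimum of the temperatures at which it is admissible. If $T_*$ is finite and positive, it is itself such a temperature, because $Q$ is continuous in $T$. To locate it, put $\Delta_{kj}=|\ln(F_k/F_j)|$. The derivative of $\ln(\sinh x/x)$ is positive and lies between $1-1/x$ and $1$, so that
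\begin{equation}
\beta\hbar|\omega_k-\omega_j|-|\ln(\omega_k/\omega_j)|\le\Delta_{kj}\le\beta\hbar|\omega_k-\omega_j|.\label{delta}
\end{equation}
The necessary condition~(\ref{pair}) reads $\Delta_{kj}\le2\arccosh(1/r_{kj})$.

A sufficient condition follows from Strang's criterion for symmetrized products~\cite{strang}, whose short proof we include. Let $Y>0$ have extreme eigenvalues $y_\pm$, and put $r(Y)=(y_+-y_-)/(y_++y_-)$. Then $\|1-2Y/(y_++y_-)\|=r(Y)$, so the angle between a real vector $\xi$ and $Y\xi$ is at most $\arcsin r(Y)$. Apply this to $F$ and to $\tilde\Gamma_{kj}=\Gamma_{kj}/\sqrt{\Gamma_{kk}\Gamma_{jj}}$. If $r(\tilde\Gamma)^2+r(F)^2\le1$, the angle between $\tilde\Gamma\xi$ and $F\xi$ never exceeds $\pi/2$. Then $\tilde\Gamma F+F\tilde\Gamma\ge0$, which is~(\ref{sym}) up to a diagonal congruence. As $r(F)=\tanh(\frac12\max\Delta_{kj})$, it suffices that $\max\Delta_{kj}\le2\arccosh[1/r(\tilde\Gamma)]$.

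Combining both conditions with~(\ref{delta}), we find that \emph{a symmetric tensor $\Gamma>0$ is admissible precisely for $T\ge T_*$, where}
\begin{equation}
\max_{k\ne j}\frac{\hbar|\omega_k-\omega_j|}{2\arccosh(1/r_{kj})+|\ln(\omega_k/\omega_j)|}\le k_BT_*\le\frac{\hbar(\omega_{\max}-\omega_{\min})}{2\arccosh[1/r(\tilde\Gamma)]}.\label{bounds}
\end{equation}
A fraction with an infinite denominator is read as zero. If $[\Gamma,\Omega]=0$, then $Q=\Gamma F>0$ at all temperatures. Otherwise the left-hand side is positive. Hence \emph{$T_*=0$ if and only if $\Gamma$ commutes with $\Omega$.} For $N=2$, $\omega_1<\omega_2$ and $r=r_{12}>0$, equality in~(\ref{pair}) gives the exact equation
\begin{equation}
\frac{\omega_1\sinh(\hbar\omega_2/k_BT_*)}{\omega_2\sinh(\hbar\omega_1/k_BT_*)}=\frac{1+\sqrt{1-r^2}}{1-\sqrt{1-r^2}}.\label{exact}
\end{equation}
Notice that $T_*$ does not depend on the overall strength of the friction. It vanishes only logarithmically when the off-diagonal elements tend to zero.

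\subsection{Nonlinear Lindblad operators and anharmonic potentials\label{sec2d}}

One might hope to avoid these restrictions with more general operators $\hat V_\ell$. To examine this, let $\hat H_{\rm eq}=\frac12\hat p^\top\hat p+\mathcal U(\hat q)$, with a confining potential for which $\mathcal Z$ and $\langle\hat p^\top\hat p\rangle$ are finite at all temperatures. Denote by $|n\rangle$ real eigenfunctions, by $\epsilon_n$ their energies and by $w_n$ their Gibbs weights. The matrices $A_{mn}$ of finite norm with respect to
\begin{equation}
(\hat A,\hat B)=\langle\hat A^\dag\hat B\rangle=\sum_{mn}w_n\overline{A_{mn}}B_{mn}
\end{equation}
form a Hilbert space. Let $\Phi_t$ be any family of unital completely positive maps, acting on observables, that preserve the thermal average. The Kadison--Schwarz inequality $\Phi_t(\hat A)^\dag\Phi_t(\hat A)\le\Phi_t(\hat A^\dag\hat A)$ gives
\begin{equation}
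\|\Phi_t(\hat A)\|\le\|\hat A\|.\label{contr}
\end{equation}
Thus $\Phi_t$ extends to a contraction of the whole space. Approximation by finite matrices shows that the extension preserves Hermiticity.

Consider first the harmonic potential. We assume only that $\dot z=\lim_{t\downarrow0}[\Phi_t(\hat z)-\hat z]/t$ exists in norm, and define
\begin{equation}
C_{ab}=-\tfrac12\bigl[(\dot z_a,\hat z_b)+(\hat z_a,\dot z_b)\bigr].
\end{equation}
By~(\ref{contr}), $C\ge0$. For a Lindblad equation, (\ref{prod}) identifies ${\rm Re}\,C$ with the thermal average of the diffusion matrix, which is now operator valued. Since $\sigma>0$, there is a unique real $M$ such that the Hermitian remainders $\hat Y_a=\dot z_a-(M\hat z)_a$ satisfy ${\rm Re}(\hat z_b,\hat Y_a)=0$ for all $a,b$. This $M$ is the drift if the equations of motion are linear. Otherwise it is their least-squares linearization in equilibrium, and we use it to define $\Gamma$.

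The annihilation operator $\hat a_k$ connects only levels whose weights have the ratio $x_k=e^{\beta\hbar\omega_k}$. Therefore $\overline{(\hat a_k^\dag,\hat Y_a)}=x_k(\hat a_k,\hat Y_a)$, and for every complex $\zeta$
\begin{equation}
0={\rm Re}\bigl(\zeta\hat a_k+\bar\zeta\hat a_k^\dag,\hat Y_a\bigr)=(1+x_k)\,{\rm Re}\bigl[\bar\zeta(\hat a_k,\hat Y_a)\bigr].
\end{equation}
It follows that $(\hat z_b,\hat Y_a)=0$, so that $C=C(M)$ and we are back at~(\ref{cp}). Hence \emph{the criteria (\ref{main}) and (\ref{sym}), the minimum (\ref{min}) and the threshold $T_*$ hold for arbitrary Lindblad operators.}

Let the potential now be general. We express the law $\mathcal L(\hat p)=-\nabla\mathcal U-\Gamma\hat p$ by the requirement that, in norm,
\begin{equation}
\Phi_t(\hat p)=\hat p(t)-t\,\Gamma\hat p+o(t),\qquad\hat p(t)=e^{i\hat H_{\rm eq}t/\hbar}\,\hat p\,e^{-i\hat H_{\rm eq}t/\hbar}.\label{law}
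\end{equation}
Nothing is assumed about the motion of $\hat q$. Write $\langle m|\hat p|n\rangle=id_{mn}$, with real vectors $d_{mn}$, and set
\begin{equation}
E=\sum_{mn}\frac{w_m+w_n}{2}\,d_{mn}d_{mn}^\top,\qquad F=\sum_{mn}\frac{2w_mw_n}{w_m+w_n}\,d_{mn}d_{mn}^\top.\label{gen}
\end{equation}
For oscillators these matrices reduce to those of~(\ref{ref}). For Hermitian $\hat A$, minimizing separately over each pair $Y_{mn}=\overline{Y_{nm}}$ gives
\begin{equation}
\mathcal F(\hat A)\equiv\min_{\hat Y=\hat Y^\dag}\|\hat A+i\hat Y\|^2=\sum_{mn}\frac{2w_mw_n}{w_m+w_n}|A_{mn}|^2.
\end{equation}
By~(\ref{contr}), $\Phi_t$ cannot increase $\mathcal F$; this is a special case of the contractivity established in~\cite{petz,wirth}. The quadratic form $\mathcal F$ is bounded, and it is invariant under the motion generated by $\hat H_{\rm eq}$. Also $\hat p(t)\to\hat p$ in norm as $t\to0$. For real $\xi$, equation~(\ref{law}) therefore gives
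\begin{equation}
\xi^\top F\xi\ge\mathcal F\bigl(\Phi_t(\xi^\top\hat p)\bigr)=\xi^\top(1-t\Gamma)F(1-t\Gamma^\top)\xi+o(t).
\end{equation}
The same holds with $\|\cdot\|^2$ and $E$ in place of $\mathcal F$ and $F$. Thus \emph{the inequalities (\ref{main}), with the matrices (\ref{gen}), are necessary for every such potential.}

The obstruction at low temperature persists. Let $\mathcal S_\epsilon$ be the span of the $d_{mn}$ with $\epsilon_m,\epsilon_n\le\epsilon$. The harmonic mean of $w_m$ and $w_n$ lies between the smaller weight and twice that weight. As $\beta\to\infty$, the quantity $\mathcal Ze^{\beta\epsilon}\xi^\top F\xi$ consequently tends to zero if $\xi\perp\mathcal S_\epsilon$, by dominated convergence. Otherwise it stays above a positive constant. Now $Q\ge0$ implies that $\xi^\top F\xi$ does not increase when $\xi$ is replaced by $e^{-\Gamma^\top t}\xi$, $t>0$. If this holds along a sequence $\beta\to\infty$, then $\Gamma^\top$ preserves $\mathcal S_\epsilon^\perp$, that is, $\Gamma$ preserves $\mathcal S_\epsilon$.

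It follows that \emph{unless $\Gamma$ leaves every $\mathcal S_\epsilon$ invariant, there is a positive temperature below which no completely positive evolution preserving $\hat\rho_{\rm eq}$ obeys (\ref{law}).} In particular, this happens whenever the two lowest levels are nondegenerate and $\Gamma d_{01}$ is not proportional to $d_{01}$.

\section{Equations of motion and approach to equilibrium\label{sec3}}

We return to the harmonic potential and to linear Lindblad operators. The characteristic function $\chi_t(\xi)=\tr[\hat\rho(t)e^{i\xi^\top\hat z}]$ obeys the standard equation $\partial_t\chi=(M^\top\xi)\cdot\nabla\chi-(\xi^\top D\xi)\chi$~\cite{hhw}. The real part of~(\ref{cp}) is $M\sigma+\sigma M^\top=-2D$, so its solution is
\begin{equation}
\chi_t(\xi)=\chi_0\bigl(e^{M^\top t}\xi\bigr)\exp\Bigl[-\tfrac12\xi^\top\bigl(\sigma-e^{Mt}\sigma e^{M^\top t}\bigr)\xi\Bigr].\label{char}
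\end{equation}
The Gibbs function $\exp(-\frac12\xi^\top\sigma\xi)$ is indeed stationary.

Suppose that $P>0$, which by Section~\ref{sec2b} is the case for every admissible symmetric $\Gamma>0$. Let $M$ be given by~(\ref{drift}) and~(\ref{lam}), and let $M^\top v=\theta v$ with $v\ne0$. Then $({\rm Re}\,\theta)\,v^\dag\sigma v=-v^\dag Dv\le0$. Equality would force the momentum part $v_p$ to vanish, since $D=\diag(D_{qq},P)$. The second row of the eigenvalue equation, $v_q-\Gamma^\top v_p=\theta v_p$, would then give $v=0$. Hence $e^{Mt}\to0$, and \emph{for every choice of $K$ and every initial state, $\chi_t$ converges to the Gibbs function.} This includes the equation of least diffusion, and the temperature $T=T_*$.

The mean coordinates satisfy
\begin{equation}
\ddot\sigma_q+\Xi\,\dot\sigma_q+(\Omega^2+\Gamma\Lambda)\sigma_q=0,\qquad\Xi=\Gamma+\Lambda.
\end{equation}
One may ask whether the forbidden off-diagonal friction could be moved from $\Gamma$ into $\Lambda$, keeping the total damping $\Xi$ fixed. Let $\omega_j<\omega_k$, so that $F_j/F_k>1>E_j/E_k$. For any admissible $\Gamma$, symmetric or not, the minors of $P$ and $Q$ give $|y\Gamma_{kj}+\Gamma_{jk}|\le2\sqrt{y\Gamma_{kk}\Gamma_{jj}}$ for both $y=E_j/E_k$ and $y=F_j/F_k$. Eliminating $\Gamma_{jk}$, we find
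\begin{equation}
|\Gamma_{kj}|\le\frac{2\sqrt{\Gamma_{kk}\Gamma_{jj}}}{\sqrt{F_j/F_k}-\sqrt{E_j/E_k}}.\label{tri}
\end{equation}
The canonical transformation $(q,p)\to(\Omega^{-1}p,-\Omega q)$ preserves $\hat H_{\rm eq}$ and shows that $\Omega\Lambda\Omega^{-1}$ is admissible too. As $\omega_k/\omega_j>1$, the matrix $\Lambda$ obeys~(\ref{tri}) as well, and by the Cauchy--Schwarz inequality so does $\Xi$. The denominator diverges as $T\to0$. A fixed symmetric total damping that does not commute with $\Omega$ is therefore also excluded at low temperature.

\section{Application to a dinuclear system\label{sec4}}

As an illustration we take the proton and neutron asymmetry coordinates $\eta_Z$ and $\eta_N$ of $^{129}{\rm Xe}+{}^{124}{\rm Sn}$, with the parameters used in~\cite{ham}:
\begin{equation}
\mathcal B=461.63\begin{pmatrix}1&0\\0&1\end{pmatrix}\frac{\hbar^2}{\rm MeV},\qquad\mathcal K=\begin{pmatrix}4009&-1869\\-1869&3960\end{pmatrix}{\rm MeV}.
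\end{equation}
Unlike~\cite{ham}, we require relaxation to the Gibbs state of the coupled system. The normal frequencies are $\hbar\omega_1=2.141$ MeV and $\hbar\omega_2=3.561$ MeV. The normal modes lie within half a degree of the directions $\eta_Z=\pm\eta_N$.

Let the friction be diagonal in $\eta_Z$ and $\eta_N$, with coefficients $\gamma_Z$ and $\gamma_N$. In normal coordinates it has
\begin{equation}
r\simeq\frac{|\gamma_Z-\gamma_N|}{\gamma_Z+\gamma_N}.
\end{equation}
Neglecting terms of order $e^{-2\hbar\omega_1/k_BT_*}$, equation~(\ref{exact}) reduces to the lower bound in~(\ref{bounds}), namely
\begin{equation}
k_BT_*\simeq\frac{1.420\ {\rm MeV}}{2\arccosh(1/r)+0.509}.
\end{equation}
For $\gamma_Z/\gamma_N=1.1$, $2$ and $5$ this gives $k_BT_*\simeq0.18$, $0.35$ and $0.58$ MeV, respectively.

The calculations of~\cite{ham} for this reaction use equal coefficients, for which there is no threshold. At the temperatures of $2$ and $5$ MeV considered there, all three ratios above are admissible, and equations~(\ref{dpp})--(\ref{lam}) provide the transport coefficients. At the temperature of $0.02$ MeV used there for the comparison with experiment, condition~(\ref{pair}) restricts $r$ to less than about $10^{-15}$. A Lindblad equation with the exact Gibbs state of the coupled system can then accommodate essentially no difference between proton and neutron friction.

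These statements concern exact stationarity. The matrix $Q$ is exponentially small at low temperature, and we do not exclude Lindblad equations whose stationary state is merely close to $\hat\rho_{\rm eq}$. A microscopic bath of finite coupling strength also modifies the equilibrium state~\cite{stock}. The temperature $T_*$ thus marks the limit of the axiomatic construction, and not a transition of the nuclear system.

\section{Summary}

We have determined when a prescribed friction tensor of $N$ coupled oscillators is compatible with complete positivity and a stationary Gibbs state. The answer consists of the two $N\times N$ inequalities~(\ref{main}), which reduce to the single inequality~(\ref{sym}) under Onsager's symmetry. It does not depend on the form of the Lindblad operators. The possible diffusion coefficients in coordinates are labelled by a matrix of norm at most one, and their minimum is the Bures--Wasserstein expression~(\ref{min}). Admissibility is preserved by heating. For a symmetric positive definite tensor this leads to a threshold temperature, which is nonzero exactly when the friction couples normal modes of different frequencies, and which is given by~(\ref{exact}) for two modes. For anharmonic potentials we have proved the necessity of the corresponding inequalities, but not their sufficiency.

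\appendix
\section{}

The identity used in Section~\ref{sec2b} is
\begin{equation}
\frac{u^2}{\sinh^2u}=\int_0^\infty\frac{2v\tanh v}{\cosh^2u+\sinh^2v}\,dv.\label{a1}
\end{equation}
Since $\cosh^2u+\sinh^2v=\cosh(v+u)\cosh(v-u)$, the integral multiplied by $\sinh^2u$ equals
\begin{equation}
I(u)=\int_0^\infty v\bigl[2\tanh v-\tanh(v+u)-\tanh(v-u)\bigr]dv.
\end{equation}
The function $I$ is even and vanishes at $u=0$. The integrand and its derivatives decay exponentially, so we may differentiate under the integral sign and integrate by parts:
\begin{equation}
I''(u)=\int_0^\infty\partial_v\bigl[\tanh(v+u)+\tanh(v-u)\bigr]dv=2.
\end{equation}
Thus $I(u)=u^2$, which proves~(\ref{a1}).

The identity used in Section~\ref{sec2c} is the L\"owner representation of a known operator monotone function. For $0<s<1$ and $x>0$,
\begin{eqnarray}
\phi(x)=\frac{x-1}{x^s-1}&=&1+\int_0^\infty\frac{x}{x+y}\,g_s(y)\,dy,\label{a2}\\
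g_s(y)&=&\frac{\sin\pi s}{\pi}\,\frac{(1+y)\,y^{s-1}}{1-2y^s\cos\pi s+y^{2s}}.
\end{eqnarray}
To verify it, note that $\psi(x)=[\phi(x)-1]/x$ is holomorphic in the plane cut along the negative axis, the singularity at $x=1$ being removable. It is $O(|x|^{s-1})$ at the origin and $O(|x|^{-s})$ at infinity. Neither circle of a keyhole contour then contributes to Cauchy's formula, which becomes
\begin{equation}
\psi(x)=-\frac1\pi\int_0^\infty\frac{{\rm Im}\,\psi(-y+i0)}{x+y}\,dy.
\end{equation}
Finally, $\phi(-y+i0)=(1+y)/(1-y^se^{i\pi s})$ gives ${\rm Im}\,\psi(-y+i0)=-\pi g_s(y)$, and~(\ref{a2}) follows.

\begin{thebibliography}{99}
\bibitem{hofmann} H. Hofmann, Phys. Rep. {\bf 284}, 137 (1997).
\bibitem{frobrich} P. Fr\"obrich and I. I. Gontchar, Phys. Rep. {\bf 292}, 131 (1998).
\bibitem{lind1} G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).
\bibitem{gks} V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. {\bf 17}, 821 (1976).
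\bibitem{lind2} G. Lindblad, Rep. Math. Phys. {\bf 10}, 393 (1976).
\bibitem{kohen} D. Kohen, C. C. Marston, and D. J. Tannor, J. Chem. Phys. {\bf 107}, 5236 (1997).
\bibitem{sandu} A. Sandulescu and H. Scutaru, Ann. Phys. (N.Y.) {\bf 173}, 277 (1987).
\bibitem{gao} S. Gao, Phys. Rev. Lett. {\bf 79}, 3101 (1997).
\bibitem{vacchini} B. Vacchini and K. Hornberger, Phys. Rep. {\bf 478}, 71 (2009).
\bibitem{two} A. Sandulescu, H. Scutaru, and W. Scheid, J. Phys. A {\bf 20}, 2121 (1987).
\bibitem{ham} Y. Hamdouni, \emph{On quantum mechanical transport coefficients in nonequilibrium nuclear processes with application to heavy-ion collisions}, arXiv:1005.4185 (2010).
\bibitem{toscano} F. Toscano and F. Nicacio, \emph{Thermal equilibrium in Gaussian dynamical semigroups}, arXiv:2207.05151 (2022).
\bibitem{koide} F. Nicacio and T. Koide, \emph{Complete positivity and thermal relaxation in quadratic quantum master equations}, arXiv:2406.10477 (2024).
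\bibitem{giordano} S. Giordano, G. Florio, G. Puglisi, F. Cleri, and R. Blossey, arXiv:2512.11613 (2025).
\bibitem{sarma} S. Sarma, M. Kulkarni, A. Purkayastha, and D. Tupkary, \emph{Semidefinite programming for understanding the limitations of Lindblad equations}, arXiv:2602.01794 (2026).
\bibitem{kubo} F. Kubo and T. Ando, Math. Ann. {\bf 246}, 205 (1980).
\bibitem{petz} D. Petz, Linear Algebra Appl. {\bf 244}, 81 (1996).
\bibitem{wirth} M. Wirth, \emph{The KMS and GNS spectral gap of quantum Markov semigroups}, arXiv:2604.21630 (2026).
\bibitem{hhw} T. Heinosaari, A. S. Holevo, and M. M. Wolf, Quantum Inf. Comput. {\bf 10}, 619 (2010).
\bibitem{bhatia} R. Bhatia, \emph{Positive Definite Matrices} (Princeton University Press, Princeton, 2007), Sec.~1.3.
\bibitem{olkin} I. Olkin and F. Pukelsheim, Linear Algebra Appl. {\bf 48}, 257 (1982).
\bibitem{bjl} R. Bhatia, T. Jain, and Y. Lim, Expo. Math. {\bf 37}, 165 (2019).
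\bibitem{ando} T. Ando, Math. Z. {\bf 197}, 403 (1988).
\bibitem{strang} W. G. Strang, Amer. Math. Monthly {\bf 69}, 37 (1962).
\bibitem{stock} J. T. Stockburger and T. Motz, \emph{Thermodynamic deficiencies of some simple Lindblad operators}, arXiv:1606.04326 (2016).
\end{thebibliography}

\end{document}
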